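\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\BC}{\mathbb C}\nc{\BZ}{\mathbb Z}\nc{\BO}{\mathbb O}\nc{\BS}{\mathbb S}
\nc{\bF}{\mathbf F}\nc{\bO}{\mathbf O}\nc{\Gr}{\mathbf{Gr}}\nc{\one}{\mathbf 1}
\nc{\CA}{\mathcal A}\nc{\CC}{\mathcal C}\nc{\CalD}{\mathcal D}\nc{\CF}{\mathcal F}
\nc{\CP}{\mathcal P}\nc{\CR}{\mathcal R}\nc{\CS}{\mathcal S}\nc{\CT}{\mathcal T}
\nc{\bCD}{\overset{\bullet}{\mathcal D}}
\nc{\GL}{\on{GL}}\nc{\Rep}{\on{Rep}}\nc{\Perv}{\on{Perv}}\nc{\IC}{\on{IC}}
\nc{\Hom}{\on{Hom}}\nc{\End}{\on{End}}\nc{\Ext}{\on{Ext}}\nc{\ch}{\on{ch}}
\nc{\hs}{\on{hs}}\nc{\Fun}{\on{Fun}}\nc{\Conf}{\on{Conf}}\nc{\tr}{\on{tr}}
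\nc{\SVect}{\on{SVect}}\nc{\RP}{\on{Re}}

\begin{document}
\title[Gaiotto conjecture via Euler characteristics]
{Gaiotto conjecture for $\Rep_q(\GL(N-1|N))$\\ via Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Braverman, Finkelberg and Travkin that realizes
representations of $U_q(\mathfrak{gl}(N-1|N))$ as twisted perverse sheaves on the affine
Grassmannian. It works whenever $q$ is not a root of unity. The HOMFLY skein category and a few
computations with Euler characteristics of stalks replace factorizable sheaves and zastava spaces.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Geometric Satake equivalence and the Gaiotto conjecture}
Put $\bF=\BC(\!(t)\!)$ and $\bO=\BC[\![t]\!]$. Let $\Gr$ be the affine Grassmannian of $\GL_N$,
let $\CalD$ be its determinant line bundle, and let $\bCD$ be the complement of the zero section.
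Geometric Satake describes the $\GL(N,\bO)$-equivariant perverse sheaves on $\Gr$. Almost none of
them survive a twist by a generic power of $\CalD$. Gaiotto conjectured
(see~\cite[\S2]{BFGT}) that, for a series of other equivariance conditions, the twisted sheaves
realize representations of the quantum supergroups $U_q(\mathfrak{gl}(M|N))$ with $M<N$.
For $M=N-1$ the condition is equivariance under $\GL(N-1,\bO)$.

\subsection{What is proved here?}
Let $S\Perv_{\GL(N-1,\bO),q}(\bCD)$ be the category of $\GL(N-1,\bO)$-equivariant perverse sheaves
of super vector spaces on $\bCD$ with monodromy $q$ along the fibers. We fix a square root $v$
of $q$. The quantum supergroup is normalized so that the square of its braiding acts on a product
of highest weight vectors of weights $\xi,\eta$ by $q^{(\xi,\eta)}$; see~\S\ref{quantum}.
(In~\cite{TY} the letter $q$ stands for our $v$.) We leave aside the trivial case $N=1$.

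\begin{thm}\label{main}
Suppose that $q\in\BC^\times$ is not a root of unity. Then fusion makes
$S\Perv_{\GL(N-1,\bO),q}(\bCD)$ a braided tensor category, and there is a braided tensor equivalence
\[S\Perv_{\GL(N-1,\bO),q}(\bCD)\simeq\Rep_q(\GL(N-1|N)).\]
Up to parity, it takes the irreducible sheaf attached to the orbit with label $\xi$ to the
irreducible module with highest weight $\xi$.
\end{thm}

For transcendental $q$ this is the main theorem of Braverman, Finkelberg and Travkin~\cite{BFT}.
Their proof follows Gaitsgory's treatment~\cite{G} of the case $M=0$. It identifies
representations with factorizable sheaves, and constructs a functor to factorizable sheaves from
Sakellaridis--Wang zastava spaces. It then needs semismallness, cleanness on a Drinfeld
compactification, transversal slices, and Ext groups in category $\mathcal O$. Even the
associativity of fusion is deduced from that functor. The later extensions~\cite{TY,FTY,TY2}
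also go through factorization.

We use none of these tools, nor geometric Satake, nor the case $q=1$ settled in~\cite{BFGT}.
Our outside inputs are standard sheaf theory, the basic properties of the $R$-matrix, Turaev's
description of the skein category, and the factorization of hook Schur functions.
The derived version of the theorem, also proved in~\cite{BFT}, is not discussed.

\subsection{Outline of the proof}
In~\S\ref{algebra} we show that three features characterize the category of representations:
a functor from the skein category, a character map taking symmetric powers to hook Schur
functions, and the irreducibility and absence of self-extensions of one particular object $P$.
The point is that, after multiplication by a large hook Schur function, \emph{any} character
becomes a combination of large hook Schur functions. So every irreducible object is a subquotient
of a mixed tensor power, and central characters then show that $P$ is projective.

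In~\S\ref{gaiotto} we define the character of a sheaf by the Euler characteristics of its stalks.
These do not see $q$, and they can be computed with minuscule Hecke operators.
In~\S\ref{taut} we combine characters with the monodromy of loop rotation to decompose three
fusion products. This gives the Hecke relation, rigidity, and the theorem.
The associativity of fusion is proved in~\S\ref{nearby} by looking at a Milnor ball.

\subsection{Attributions}
Several ideas come from~\cite{BFT}: the choice of $P$ and the reason for its cleanness, the
production of projectives by tensoring with $P$, the use of loop rotation to split a fusion
product, and Etingof's comparison of morphisms through tangles. The description of orbits and of
their relevance is known~\cite{BFT2,BFT}; we reprove what we need. Our character map is the
numerical shadow of the equivalence of~\cite{BFGT}. The recognition theorem is in the tradition
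of Kazhdan--Wenzl~\cite{KW} and of the abelian envelopes of~\cite{EHS}. The rigidity argument is
close in spirit to~\cite{KW} and to Etingof--Penneys~\cite{EP}. The argument of~\S\ref{nearby} is
an instance of the principle behind the criteria of Sabbah~\cite{Sa} and Nadler~\cite{Na}.

\section{Quantum supergroup and the skein category}\label{algebra}

\subsection{Weights and hook Schur functions}\label{weights}
Let $\Lambda=\BZ^{2N-1}$. We write a weight as
$\xi=(\xi_1,\ldots,\xi_{2N-1})=(\theta_1,\lambda_1,\theta_2,\ldots,\lambda_{N-1},\theta_N)$ and put
\[s_k=\xi_1+\ldots+\xi_k,\quad|\xi|=s_{2N-1},\quad a_k=\xi_k+\xi_{k+1},\quad
(\xi,\eta)=\sum_k(-1)^{k-1}\xi_k\eta_k.\]
A weight is determined by $a=(a_1,\ldots,a_{2N-2})$ together with either $|\xi|$ or $\theta_1$.
Induction on $N$ gives
\begin{equation}\label{square}
|\xi|^2-(\xi,\xi)=2\sum_{i=1}^{N-1}a_{2i}(a_1+a_3+\ldots+a_{2i-1}).
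\end{equation}
We call $\xi$ \emph{dominant} if $\theta$ and $\lambda$ are nonincreasing, that is, if
$a_1\geq\ldots\geq a_{2N-2}$. We write $\eta\leq\xi$ if $|\eta|=|\xi|$ and $s_k(\eta)\leq s_k(\xi)$
for all $k$. In that case
\begin{equation}\label{bounds}
a_1(\eta)\leq a_1(\xi),\qquad a_{2N-2}(\eta)\geq a_{2N-2}(\xi).
\end{equation}
In particular, only finitely many dominant weights lie below a given weight.

Let $R$ be the ring of integral Laurent polynomials symmetric in $x_1,\ldots,x_N$ and in
$y_1,\ldots,y_{N-1}$, and let $R^+\subset R$ be the subring of polynomials. The monomial with
exponent $\xi$ is $x^\theta y^\lambda$. An element of $R$ \emph{has top} $\xi$ if this monomial
has coefficient $\pm1$ and all its other monomials have exponents $<\xi$.

Consider the ring homomorphism from symmetric functions to $R$ given by
\[h_n\mapsto\hs_n=\sum_jh_{n-j}(x)e_j(y).\]
The image of the Schur function $s_\mu$ is the hook Schur function $\hs_\mu$.
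Let $\pi$ be the rectangle with $N$ rows of length $N-1$. We call $\mu$ a \emph{hook} if
$\mu_{N+1}\leq N-1$, and \emph{large} if it is a hook containing $\pi$.
By~\cite[\S6]{BR}, $\hs_\mu$ vanishes unless $\mu$ is a hook, the $\hs_\mu$ for hooks are
linearly independent, and for large $\mu$
\begin{equation}\label{factor}
\hs_\mu=s_\alpha(x)s_\beta(y)\prod_{i,j}(x_i+y_j).
\end{equation}
Here $\alpha$ is the part of $\mu$ to the right of $\pi$, and $\beta$ is the transpose of the
part below $\pi$. So the $\hs_\mu$ with $\mu$ large form a basis of $\hs_\pi R^+$. The top
of $\hs_\pi$ is
\[\xi^\pi=(N-1,N-1,N-2,N-2,\ldots,1,1,0),\]
and the top of $\hs_\mu$ for any large $\mu$ has all $\theta_i\geq0$ and all $\lambda_j\geq1$.

\subsection{The skein category}\label{skein}
Let $\mathcal{OS}$ be the $\BC$-linear ribbon category of framed oriented tangles, modulo the
following relations: the crossing $S$ satisfies $S-S^{-1}=v-v^{-1}$, a positive curl equals $v$,
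and a circle equals $1$. We need two results of Turaev~\cite{Tu}, in the form
of~\cite[Theorems 1.1, 1.2 and \S1.4]{Br}.

(a) As a linear monoidal category, $\mathcal{OS}$ is generated by objects $E,E^*$ and morphisms
\[S\in\End(E\otimes E),\quad S'\colon E^*\otimes E\to E\otimes E^*,\quad
C\colon\one\to E^*\otimes E,\quad D\colon E\otimes E^*\to\one.\]
The defining relations are $(S-v)(S+v^{-1})=0$, the braid relation for $S$, the two zigzag
identities for $C$ and $D$, the requirement that $S'$ be inverse to
$(1\otimes1\otimes D)(1\otimes S\otimes1)(C\otimes1\otimes1)$, and $vDS'C=1$.

(b) $\End(E^{\otimes n})$ is the Hecke algebra $H_n$.

Let $\CS$ be the additive Karoubi envelope of $\mathcal{OS}$. As $H_n$ is semisimple,
$E^{\otimes n}$ is a sum of objects $\BS_\mu$, $\mu\vdash n$, with
$\dim\Hom(\BS_\mu,\BS_\nu)=\delta_{\mu\nu}$. They multiply by the Littlewood--Richardson rule.
The full twist braid acts on $\BS_\mu$ by $q^{\on{cont}(\mu)}$, where $\on{cont}(\mu)$ is the sum
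of the contents of the boxes.

\begin{defn}
An \emph{admissible category} is a $\BC$-linear abelian category $\CA$ with objects of finite
length and finite dimensional Hom spaces, equipped with

(i) a biexact braided tensor product with irreducible unit;

(ii) a linear braided tensor functor $\Phi\colon\CS\to\CA$;

(iii) an injective ring homomorphism $\ch\colon K(\CA)\to R$ with $\ch\Phi(\BS_{(n)})=\hs_n$.
\end{defn}

\begin{lem}\label{admissible}
Let $\CA$ be admissible.

\textup{(a)} We have $\ch\Phi(\BS_\mu)=\hs_\mu$. The ideal of morphisms killed by $\Phi$ is
independent of $\CA$.

\textup{(b)} For every $A\neq0$ there is a large $\mu$ such that $[\Phi(\BS_\mu)\otimes A]$ is a
nonzero integral combination $\sum n_\nu[\Phi(\BS_\nu)]$ with all $\nu$ large.
\end{lem}

\begin{proof}
(a) The map $s_\mu\mapsto\ch\Phi(\BS_\mu)$ is a ring homomorphism, so it is determined by its
values on the $h_n$. Thus $\Phi(\BS_\mu)=0$ exactly when $\mu$ is not a hook, and this determines
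the kernel of $\Phi$ on $H_n$. Braidings and dualities identify every nonzero Hom space of
$\mathcal{OS}$ with some $H_n$, compatibly with $\Phi$.

(b) Take $\hs_\mu=\hs_\pi\cdot(x_1\cdots x_Ny_1\cdots y_{N-1})^k$ with $k\gg0$. Then
$\hs_\mu\cdot\ch A$ is a nonzero element of $\hs_\pi R^+$.
\end{proof}

Let $\CT$ be the quotient of $\CS$ by the ideal in (a). It is Karoubian, since idempotents lift in
finite dimensional algebras. It maps faithfully to every admissible category, and we drop $\Phi$
from the notation. We put $P=\BS_\pi$.

For $W\in\CS$ and $A\in\CA$, let $C_W(A)\in\End(A)$ be the partial trace over $W$ of the double
braiding of $A$ and $W$, formed with the cups and caps of $\CS$. It is natural in $A$, so these
operators commute. We call their joint eigenvalues \emph{central characters}. Every object is the
direct sum of its generalized eigenspaces. For an object of $\CT$, this decomposition already
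takes place in $\CT$.

\subsection{The quantum supergroup}\label{quantum}
We take the quantum supergroup with parameter $v$, weight lattice $\Lambda$, form $(\ ,\ )$ and
simple roots $(0,\ldots,0,1,-1,0,\ldots,0)$. This is the choice of Borel subalgebra made
in~\cite{BFT}. The category $\Rep_q(\GL(N-1|N))$ consists of finite dimensional
$\Lambda$-graded supermodules on which the Cartan part acts through the grading. It equals
$\CR\boxtimes\SVect$, where $\CR$ consists of the modules whose vectors of weight $\xi$ have parity
$\sum\lambda_j$. We recall the standard facts; see~\cite{Y1,Y2,ZG}.

An irreducible $V_\xi\in\CR$ is determined by its highest weight $\xi$, and characters lie in $R$.
So highest weights are dominant and $\ch\colon K(\CR)\to R$ is injective. Also
$\Ext^1(V_\xi,V_\xi)=0$, because a lift of the highest weight vector generates a complement.

The $R$-matrix is $v^{(\ ,\ )}$ times the sum of $1$ and of terms that raise the weight in one
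factor and lower it in the other. All simple roots are isotropic, so there is no $\rho$-shift.
Thus $\CR$ is a ribbon category in which traces are supertraces and the twist on $V_\xi$ is
$v^{(\xi,\xi)}$.

The vector representation $V=V_{(1,0,\ldots,0)}$ has twist $v$ and dimension $N-(N-1)=1$, and its
braiding satisfies $(c-v)(c+v^{-1})=0$. This gives $\Phi\colon\CS\to\CR$ with $\Phi(E)=V$.
Each weight space of $V^{\otimes n}$ is induced from the character of a parabolic subalgebra of
$H_n$ that equals $v$ on repeated even basis vectors and $-v^{-1}$ on repeated odd ones. Hence
$\ch\BS_{(n)}=\hs_n$, and $\CR$ is admissible.

When $C_W$ is computed on a highest weight vector, only the factor $v^{(\ ,\ )}$ contributes to the
supertrace. So $C_W(V_\xi)$ is the value of $\ch W$ at $x_i=q^{\theta_i}$, $y_j=-q^{-\lambda_j}$.
In particular,
\begin{equation}\label{HC}
\sum_nC_{\BS_{(n)}}(V_\xi)\,u^n=
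\frac{\prod_j(1-uq^{-\lambda_j})}{\prod_i(1-uq^{\theta_i})}.
\end{equation}

\begin{lem}\label{typical}
\textup{(a)} For large $\mu$, the module $\BS_\mu\in\CR$ is irreducible, and no other irreducible
module has its central character.

\textup{(b)} Every $T\in\CT$ is isomorphic in $\CT$ to $P^{\oplus k}\oplus T'$, where the central
character of $P$ does not occur in $T'$.
\end{lem}

\begin{proof}
(a) Let $\xi$ be the top of $\hs_\mu$, so that $V_\xi$ occurs once in $\BS_\mu$. Since
$\theta_i\geq0$ and $\lambda_j\geq1$, nothing cancels in~\eqref{HC}. So this rational function
determines $\xi$ among dominant weights. Each $C_W$ is a scalar on $\BS_\mu$, because
$\End_\CS(\BS_\mu)=\BC$. Hence every constituent of $\BS_\mu$ is $V_\xi$.

(b) If $\mu$ is large and $\BS_\nu\neq0$ has the central character of $\BS_\mu$, then $\hs_\nu$ is
a multiple of $\hs_\mu$ by (a), so $\nu=\mu$. Therefore the morphisms between $\BS_\mu$ and
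any $\BS_\nu$, in either direction, are the same in $\CT$ and in $\CR$. Now
$P\otimes E^{\otimes b}$ is a sum of $\BS_\mu$ with $\mu$ large. By duality, the morphisms between
$P$ and $E^{\otimes a}\otimes(E^*)^{\otimes b}$ are the same in $\CT$ and in $\CR$, and so are the
morphisms between $P$ and any object of $\CT$. The summand of $T$ with the central character of
$P$ is isomorphic to some $P^{\oplus k}$ in $\CR$, by (a) and $\Ext^1(P,P)=0$. Hence it is so
in $\CT$.
\end{proof}

\subsection{A recognition theorem}

\begin{thm}\label{recognition}
Let $\CA$ be an admissible category in which $P$ is irreducible and $\Ext^1(P,P)=0$. Then there
is a braided tensor equivalence $F\colon\CA\to\CR$ that preserves characters. Every exact linear
braided tensor functor $\CA\to\CR$ taking $\Phi(E)$ to $V$ is isomorphic to $F$.
\end{thm}

\begin{proof}
Let $A\in\CA$ be irreducible, and choose $\mu$ and $n_\nu$ as in Lemma~\ref{admissible}(b).

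\emph{$A$ is a subquotient of an object of $\CT$.} Every constituent of $\BS_\mu\otimes A$ occurs
in some $\BS_\nu$. The evaluation $\BS_\mu^*\otimes\BS_\mu\to\one$ is nonzero, hence surjective.
So $A$ is a quotient of $\BS_\mu^*\otimes\BS_\mu\otimes A$, and by exactness it is a subquotient of
some $\BS_\mu^*\otimes\BS_\nu$.

\emph{$P$ is projective.} If $A$ has the central character of $P$, then the previous step and
Lemma~\ref{typical}(b) give $A\simeq P$. As $\Ext^1(P,P)=0$, the objects with this generalized
central character are sums of copies of $P$. So $P$ is projective, and Lemma~\ref{typical}(b) gives
$\Hom_\CA(P,T)=\Hom_\CT(P,T)$ for all $T\in\CT$.

Let $\CP\subset\CT$ be the full subcategory of direct summands of objects $P\otimes T$ with
$T\in\CT$. It is a tensor ideal and contains $\BS_\nu$ for all large $\nu$. By duality, $\CP$ is a
full subcategory of $\CA$ and consists of projectives.

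\emph{Every object is a quotient of an object of $\CP$.} For large $\nu$ the function
$\dim\Hom(\BS_\nu,-)$ is additive, so $\dim\Hom(\BS_\nu,\BS_\mu\otimes A)=n_\nu$. For some $\nu$
this is nonzero, and we get a surjection $\BS_\mu^*\otimes\BS_\nu\to A$. The general case follows by
induction on length.

It follows that $\CA$ is the category of finitely presented contravariant linear functors on $\CP$.
The same holds for $\CR$, which satisfies the hypotheses by Lemma~\ref{typical}(a). We obtain an
equivalence $F$ that is the identity on $\CP$. The bifunctors $F(A\otimes B)$ and $FA\otimes FB$
are right exact and agree on $\CP\times\CP$, so this identification extends uniquely to all
objects. It respects associativity and braiding because it does so on $\CP$, and an equivalence
with these properties respects units. Applying $F$ to the identity of Lemma~\ref{admissible}(b)
gives $\hs_\mu\ch FA=\hs_\mu\ch A$, so $F$ preserves characters.

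Finally, let $F'$ be as in the last assertion. By~\S\ref{skein}(a) and the uniqueness of duals, $F'$
commutes with the functors $\Phi$. So it agrees with $F$ on $\CP$, and by exactness everywhere.
\end{proof}

\section{The Gaiotto category and its characters}\label{gaiotto}

\subsection{Orbits}
Let $u_0,\ldots,u_{N-1}$ be a basis of $\BC^N$. The group $H=\GL_{N-1}$ fixes $u_0$ and acts on the
span $\BC^{N-1}$ of the other basis vectors. The $H(\bO)$-orbits in $\Gr$ are the same as the
$H(\bF)$-orbits on pairs of lattices $M\subset\bF^{N-1}$, $L\subset\bF^N$, and we use both
descriptions. Put $M^+=\bO u_0\oplus M$. The fiber of $\CalD$ at $(M,L)$ is the relative
determinant of $M^+$ and $L$; it equals $\det(L/M^+)^{-1}$ if $L\supset M^+$.

The \emph{matrix} of a pair expresses a basis of $L$ (columns $1,\ldots,N$) in terms of $u_0$
(row $0$) and a basis of $M$ (rows $1,\ldots,N-1$). Put $f_i=u_{i-1}+u_i$, where $u_N=0$. For
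dominant $\xi$ let $\BO_\xi$ be the orbit of the pair
\[M_\xi=\bigoplus_jt^{\lambda_j}\bO u_j,\qquad L_\xi=\bigoplus_it^{-\theta_i}\bO f_i.\]

\begin{lem}\label{orbits}
Every pair $(M,L)$ lies in exactly one $\BO_\xi$, and $\xi$ has the following properties.

\textup{(a)} The least valuation of an $i\times i$ minor is $-s_{2i-1}$ among the minors that use
row $0$, and $-s_{2i}$ among those that do not. In particular, the closure of $\BO_\xi$ contains
only orbits $\BO_\eta$ with $\eta\leq\xi$.

\textup{(b)} We have $L\cap\bF u_0=t^{-\theta_N}\bO u_0$. The elementary divisors of
$L\cap\bF^{N-1}$ with respect to $M$ are $t^{-a_2},t^{-a_4},\ldots,t^{-a_{2N-2}}$.
\end{lem}

\begin{proof}
The matrix of $(M_\xi,L_\xi)$ is a staircase, with entries
$t^{-\theta_1},t^{-a_1},\ldots,t^{-a_{2N-2}}$ in positions $(0,1),(1,1),(1,2),(2,2),\ldots,(N-1,N)$.
We bring any matrix to this form by integral operations on the columns and on the rows $\geq1$.
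First clear row $0$ except for position $(0,1)$. Let $-a_1$ be the least valuation in the rows
$\geq1$. After adding a later column to column $1$ if necessary, it is attained in column $1$; now
clear that column below position $(1,1)$. Let $-a_2$ be the least valuation in the rows $\geq1$ and
columns $\geq2$. After adding a later row to row $1$ if necessary, it is attained in row $1$; now
clear that row to the right of position $(1,2)$. Continue in this way. The blocks shrink, so
$a_1\geq a_2\geq\ldots$.

A nonzero minor of a staircase is, up to sign, a product of pairwise nonadjacent entries. This
gives (a), and hence uniqueness. It also gives the second part of (b), since $L_\xi\cap\bF^{N-1}$
is spanned by the columns $\geq2$. The first part follows from $u_0=f_1-f_2+\ldots\pm f_N$.
\end{proof}

\subsection{Irreducible sheaves and loop rotation}
Let $\CC$ be the category of $H(\bO)$-equivariant perverse sheaves of ordinary vector spaces on
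$\bCD$ with monodromy $q$. We shift them so that their pullbacks along local sections are perverse
on $\Gr$. Then $S\Perv_{\GL(N-1,\bO),q}(\bCD)=\CC\boxtimes\SVect$. The \emph{stalk at $\xi$} means
the stalk at any point over $\BO_\xi$, and the \emph{degree} of a sheaf on one component of $\Gr$
is the value of $|\xi|$ there.

The stabilizer of $L$ in $H(\bO)$ is connected, since the condition $hL\subset L$ is affine-linear
in $h$. We call $\xi$ \emph{relevant} if the stabilizer acts trivially on the fiber of $\CalD$.
The equivariant local systems with monodromy $q$ over $\BO_\xi$ are then the multiples of a single
one of rank one, and we denote its intermediate extension by $\IC_\xi$. Over an irrelevant orbit
there are no such local systems, as $q$ has infinite order, so all stalks vanish there.

\begin{lem}\label{relevant}
If $\xi$ is relevant and $a_k=a_{k+1}$, then $a_k=0$.
\end{lem}

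\begin{proof}
If $k=2i-1$, then $\theta_i=\theta_{i+1}$ and we put $w=f_{i+1}$. If $k=2i-2$, then
$\lambda_{i-1}=\lambda_i$ and we put $w=f_i$. In both cases $w\in\BC^{N-1}$, and the projector
$p(u)=u_i^*(u)w$ kills $u_0$ and preserves $M_\xi$ and $L_\xi$. We have
$pM_\xi=t^{\lambda_i}\bO w$ and $pL_\xi=t^{-\theta_i}\bO w$. So the subgroup $1+(\zeta-1)p$,
$\zeta\in\BC^\times$, stabilizes the pair and acts on the fiber of $\CalD$ with weight
$-\theta_i-\lambda_i=-a_k$.
\end{proof}

Loop rotation $f(t)\mapsto f(\zeta^{-1}t)$ acts on $\bCD$ and preserves each orbit. So every
$A\in\CC$ is monodromic for it, and has a natural monodromy automorphism $m_A$. The rotation fixes
$(M_\xi,L_\xi)$ and acts on the fiber of $\CalD$ with weight
\[-\sum_i\frac{\theta_i(\theta_i+1)}2+\sum_j\frac{\lambda_j(\lambda_j-1)}2=
-\frac{(\xi,\xi)+|\xi|}2.\]
In terms of $\Gr$ this is the rotation corrected by a cocharacter of $H$, along which $A$ has no
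monodromy. Therefore
\begin{equation}\label{twist}
\tau:=m^{-1}v^{-\deg}\quad\text{acts on the stalk at $\xi$ by }v^{(\xi,\xi)}.
\end{equation}
So the eigenvalues of $\tau$ are powers of $v$. Its generalized $v^k$-eigenspace in $A$ is a direct
summand, with the same stalks as $A$ where $(\xi,\xi)=k$ and zero stalks elsewhere.

\subsection{Fusion}\label{fusion}
Let $\Gr_{\BC^n}\to\BC^n$ be the Beilinson--Drinfeld Grassmannian, and let $\Conf_n\subset\BC^n$ be
the complement of the diagonals. Over $\Conf_n$ both the Grassmannian and its determinant bundle
factorize. Descent along multiplication of the fibers turns $A_1,\ldots,A_n\in\CC$ into a sheaf
$A_1\boxtimes\ldots\boxtimes A_n$ on the punctured determinant bundle over $\Conf_n$. The
factorization of $\CalD$ is symmetric only up to a Koszul sign. To make $\boxtimes$ symmetric, we
regard our sheaves as pullbacks of sheaves with monodromy $v$ on the punctured bundle
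$\CalD^{\otimes2}$.

The \emph{fusion product} $A\star B$ is the sheaf of nearby cycles of $A\boxtimes B$ along
$z_1=z_2$, restricted to the fiber over $0$. Nearby cycles are exact and commute with smooth
pullback, so $\star$ is a biexact functor $\CC\times\CC\to\CC$. A counterclockwise half-turn gives
an isomorphism $c_{A,B}\colon A\star B\to B\star A$. We postpone the proof of the next
proposition to~\S\ref{nearby}.

\begin{prop}\label{braided}
The product $\star$ and the isomorphisms $c$ form a braided monoidal structure on $\CC$ with unit
$\one=\IC_0$. Moreover, $\tau_{A\star B}=c_{B,A}c_{A,B}(\tau_A\star\tau_B)$.
\end{prop}

\subsection{Characters}
Let $\Fun$ be the group of integer valued functions on the set of orbits with finite support, and
let $\delta$ be the indicator function of $\BO_0$. For $A\in\CC$ define $\phi_A\in\Fun$ by
\[\phi_A(\xi)=(-1)^{(N-1)|\xi|}\chi(\text{stalk of $A$ at $\xi$}).\]
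Define Hecke operators on $\Fun$ by integration with respect to Euler characteristic:
\[(T_i\phi)(M,L)=\int\phi(M,L')\,d\chi,\qquad(T'_j\phi)(M,L)=\int\phi(M',L)\,d\chi.\]
The first integral is over $tL\subset L'\subset L$ with $\dim L/L'=i$, and the second over
$M\subset M'\subset t^{-1}M$ with $\dim M'/M=j$. The operators $T_N$ and $T'_{N-1}$ are invertible.

\begin{prop}\label{character}
The Hecke operators commute. If $R$ acts on $\Fun$ by $e_i(x)\mapsto T_i$ and
$e_j(y)\mapsto(-1)^jT'_j$, then $r\mapsto r\delta$ is a bijection $R\to\Fun$. The formula
$\phi_A=(\ch A)\delta$ defines an injective ring homomorphism $\ch\colon K(\CC)\to R$, and
$\ch\IC_\xi$ has top $\xi$.
\end{prop}

\begin{proof}
Specialization of constructible functions along $z_1=z_2$ defines a product
$\phi\cdot\psi=\on{sp}(\phi\boxtimes\psi)$ on $\Fun$ with unit $\delta$. It computes the Euler
characteristics of nearby cycles~\cite{V}, so $\phi_{A\star B}=\phi_A\cdot\phi_B$.
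Let $T$ be a Hecke operator. Modifying $L$ or $M$ at $z_1$, or at $z_2$, extends $T$ to a
correspondence on the stack of pairs over $\BC^2$, and both of its projections are Grassmannian
bundles. Specialization commutes with smooth pullback and proper pushforward, so
\[T\phi\cdot\psi=T(\phi\cdot\psi)=\phi\cdot T\psi.\]
For two Hecke operators this gives $T\tilde T\phi=T\phi\cdot\tilde T\delta=\tilde TT\phi$. It
also gives $r\delta\cdot r'\delta=rr'\delta$.

Let $\omega_i$ be the top of $e_i(x)$. Suppose that $\phi$ is supported on weights $\leq\xi$. We
claim that $T_i\phi$ is supported on weights $\leq\xi+\omega_i$, and that
$(T_i\phi)(\xi+\omega_i)=\phi(\xi)$. For $L'$ in the domain of integration we have
$\Lambda^lL'\supset t^{\min(l,i)}\Lambda^lL$. So Lemma~\ref{orbits}(a) gives
\[s_k(M,L)\leq s_k(M,L')+s_k(\omega_i),\]
which proves the first assertion. If $(M,L)=(M_\xi,L_{\xi+\omega_i})$, the same inequality shows
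that only $L'$ with $(M,L')\in\BO_\xi$ contribute. One such lattice is $L_\xi$, and there is no
other. Indeed, let $\varpi\colon\bF^N\to\bF^i$ be the projection given by the rows of a minor that
computes $s_{2i-1}(M,L)$. Passing to $L'$ lowers $s_{2i-1}$ by $i$, which forces
$\varpi L'=t\varpi L$. Hence $L'=L\cap\varpi^{-1}(t\varpi L)$.

Exchanging rows and columns, and using $s_{2j}$, proves the same claim for $T'_j$. The monomials in
$e_i(x),e_j(y),e_N(x)^{-1},e_{N-1}(y)^{-1}$ give a basis of $R$, with one element of top $\xi$ for
each dominant $\xi$. By the claim, this element takes $\delta$ to $\pm1_{\BO_\xi}$ plus a function
supported on smaller weights. So $r\mapsto r\delta$ is bijective. The function $\phi_{\IC_\xi}$ has
the same triangular form, and the remaining assertions follow.
\end{proof}

In particular, if $\ch A$ has top $\xi$, then $\IC_\xi$ occurs once in $A$ and all other
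constituents have smaller labels.

\section{The tautological sheaf and the equivalence}\label{taut}

\subsection{Three fusion products}
Let $\Gr^{[n]}$ be the locus where $L\supset M^+$ and $\dim L/M^+=n$. Let $U_n\subset\Gr^{[n]}$ be
the open set where $L\cap\bF^{N-1}=M$. By Lemma~\ref{orbits}(b), all $a_k$ are nonnegative on
$\Gr^{[n]}$, and $U_n$ is given by $a_2=0$. So~\eqref{square} shows that
\begin{equation}\label{Un}
\text{an orbit $\BO_\xi\subset\Gr^{[n]}$ lies in $U_n$ if and only if }(\xi,\xi)=n^2.
\end{equation}
The set $U_n$ is an affine space of dimension $n(N-1)$. On it the coordinate $u_0^*$ identifies
$L/M^+$ with $t^{-n}\bO/\bO$, which trivializes $\CalD$ equivariantly. Let $X_n\in\CC$ be the
intermediate extension of the resulting local system of rank one, and put $X=X_1$. As $X_n$ is
irreducible, $\tau$ acts on it by a scalar, namely $v^{n^2}$. By~\eqref{twist} and~\eqref{Un} it has
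no stalks outside $U_n$, so $\phi_{X_n}=1_{U_n}$.

In the same way, let $Y$ be the intermediate extension from the affine space $U^-$ of sublattices
$L\subset M^+$ of colength one with $u_0\notin L$. This space contains $\BO_{(0,\ldots,0,-1)}$, so
$\tau_Y=v$. Its boundary is the orbit $\BO_{(0,\ldots,0,-1,0)}$, where $(\xi,\xi)=-1$. Hence
$\phi_Y=1_{U^-}$.

\begin{lem}\label{products}
\textup{(a)} We have $\ch X_n=\hs_n$, and $X_n$ is the generalized $v^{n^2}$-eigenspace of $\tau$ in
$X^{\star n}$.

\textup{(b)} We have $X\star X=X_2\oplus X'$, where $X'=\IC_{(1,1,0,\ldots,0)}$.

\textup{(c)} The unit $\one$ is a direct summand of $Y\star X$.
\end{lem}

\begin{proof}
(a) Let $g_n$ be the indicator function of $\Gr^{[n]}$. At a point of $\Gr^{[n]}$ we have
\[T_ig_{n-i}=\binom di,\qquad T'_jg_{n-j}=\binom{d'}j,\]
where $d=\dim L/(tL+M^+)$ and $d'=\dim(L\cap t^{-1}M)/M$. Elsewhere these functions vanish. For
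$n>0$ we have $d>0$, so $\sum_i(-1)^iT_ig_{n-i}=0$, and induction gives $g_n=h_n(x)\delta$. The
condition $d'=0$ defines $U_n$, so $1_{U_n}=\sum_j(-1)^jT'_jg_{n-j}=\hs_n\delta$.

The function $\phi_{X^{\star n}}=(T_1-T'_1)^n\delta$ is supported on $\Gr^{[n]}$. It equals $1$ on
$U_n$ by induction: there no $M'$ contributes, and the only $L'$ containing $M^+$ lies in
$U_{n-1}$. By~\eqref{Un}, the eigenspace in question has function $1_{U_n}$. It therefore has the
class of the irreducible sheaf $X_n$, and is isomorphic to it.

(b) The complement of $X_2$ has character $\hs_1^2-\hs_2=\hs_{(1,1)}$, with top $(1,1,0,\ldots,0)$.
By~\eqref{bounds}, the label of any of its constituents has $2\geq a_1\geq\ldots\geq a_{2N-2}\geq0$.
Also $a_2>0$ by~\eqref{square}, since $\tau\neq v^4$. Lemma~\ref{relevant} now forces
$a=(2,1,0,\ldots,0)$, so the label is the top.

(c) We have $1_{U^-}=(T_{N-1}T_N^{-1}-T'_{N-2}T_{N-1}^{\prime\,-1})\delta$, so
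$\ch Y=\sum x_i^{-1}+\sum y_j^{-1}$ and
\[\phi_{Y\star X}(M,L)=\chi\{L'\supset L:(M,L')\in U_1\}-\chi\{M'\subset M:(M',L)\in U_1\}.\]
Here both inclusions have colength one. For $L=M^+$ the value is $1-0=1$. For $L\neq M^+$ the only
candidates are $L'=L+M^+$ and $M'^+=L\cap M^+$. The first contributes exactly when $L+M^+$ has
colength one over $M^+$ and $\theta_1=1$. The second contributes exactly when, in addition,
$u_0\in L$.

So if $\xi\neq0$ and $\phi_{Y\star X}(\xi)\neq0$, then $\theta_1=1$ and $\theta_N\leq-1$. Moreover,
$\xi$ is relevant and lies below the top $(1,0,\ldots,0,-1)$ of $\ch Y\ch X$. By~\eqref{bounds} and
Lemma~\ref{relevant}, $a=(a_1,0,\ldots,0,a_{2N-2})$ with $a_1\leq1$ and $a_{2N-2}\geq-1$. Then
$a_1-a_{2N-2}=\theta_1-\theta_N\geq2$, which gives $\xi=(1,0,\ldots,0,-1)$ and $(\xi,\xi)=2$. Thus
the generalized $1$-eigenspace of $\tau$ in $Y\star X$ has function $\delta$, and it is $\one$.
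\end{proof}

\subsection{The Hecke relation}
Put $c=c_{X,X}$. Since $c^2=v^{-2}\tau_{X\star X}$, it acts on $X_2$ by $\alpha=\pm v$ and on $X'$
by $\beta=\pm v^{-1}$.

\begin{lem}
We have $\alpha\beta=-1$.
\end{lem}

\begin{proof}
Let $c_1,c_2$ be the elementary braidings of $X^{\star3}$. They satisfy
\[(c_1c_2)^3(c_1-c_2)=-(\alpha\beta)^3(c_1-c_2),\]
as one checks on the three irreducible representations of the generic Hecke algebra on three
strands. If $c_1=c_2$, then $c_1=c_3$ on $X^{\star4}$. But they act by $\alpha$ and $\beta$ on
$X_2\star X'$, which is nonzero because $R$ is a domain. So $c_1\neq c_2$, and $-v^3(\alpha\beta)^3$
is an eigenvalue of $\tau=v^3(c_1c_2)^3$. It is therefore a power of $v$, whereas $-v^3$ is not.
\end{proof}

If $\alpha=-v$, we replace $\CC$ by the subcategory of $\CC\boxtimes\SVect$ formed by the sheaves
whose parity is their degree. This multiplies $c_{A,B}$ by $(-1)^{\deg A\deg B}$ and does not
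change $\CC\boxtimes\SVect$. So from now on
\begin{equation}\label{hecke}
c-c^{-1}=v-v^{-1}.
\end{equation}

\subsection{Rigidity}

\begin{prop}\label{rigid}
There is a braided tensor functor $\Phi\colon\CS\to\CC$ with $\Phi(E)=X$, and it makes $\CC$
admissible.
\end{prop}

\begin{proof}
Choose $i\colon\one\to Y\star X$ and $p\colon Y\star X\to\one$ with $pi=1$. For
$g\in\End(X\star X)$ put $\tr g=(p\star1)(1\star g)(i\star1)\in\End(X)=\BC$. Naturality of the
braiding with respect to $i$ gives
\begin{equation}\label{slide}
\begin{split}
(1\star c)(i\star1)&=(c_{Y,X}^{-1}\star1)(1\star i),\\
(1\star c^{-1})(i\star1)&=(c_{X,Y}\star1)(1\star i).
\end{split}
\end{equation}
Since $\tau_X=\tau_Y=v$ and $\tau_\one=1$, we have $p\,c_{X,Y}=v^{-2}p\,c_{Y,X}^{-1}$. Hence
$\tr c^{-1}=v^{-2}\tr c$. Together with~\eqref{hecke} and $\tr1=1$, this gives $\tr c=v$.

Put $S=c$, $S'=c_{Y,X}$, $C=i$ and $D=v^{-1}p\,c_{Y,X}^{-1}$. Then $\tr c=v$ says that
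$(D\star1)(1\star C)=1_X$. The other zigzag is a scalar $\kappa\in\End(Y)$, and the first zigzag
identity gives $\kappa C=C$. So $\kappa=1$. By~\eqref{slide}, the composite
$(1\star1\star D)(1\star S\star1)(C\star1\star1)$ equals $c_{Y,X}^{-1}$. Finally, $vDS'C=pi=1$.
Thus the relations of~\S\ref{skein}(a) hold, and we get $\Phi$. It is braided, because the other
crossings are obtained from $S$ by duality.

For $\mu\vdash n$, the automorphism $\tau$ acts on $\Phi(\BS_\mu)$ by $v^{n+2\on{cont}(\mu)}$. This
equals $v^{n^2}$ only for $\mu=(n)$. By Lemma~\ref{products}(a), $\Phi(\BS_{(n)})=X_n$ has
character $\hs_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
The sheaf $P\in\CC$ has character $\hs_\pi$. Its top $\xi^\pi$ has $a=(2N-2,\ldots,2,1)$. Let
$\eta\leq\xi^\pi$ be relevant. By~\eqref{bounds} all $a_k(\eta)$ lie between $1$ and $2N-2$, and by
Lemma~\ref{relevant} they are distinct. Hence $\eta=\xi^\pi$.

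It follows that $P=\IC_{\xi^\pi}$ is irreducible. It also follows that every object supported on
the closure of $\BO_{\xi^\pi}$ is extended by zero from this orbit, and so is a multiple of $P$.
Thus $\Ext^1(P,P)=0$.

Theorem~\ref{recognition} now gives a braided tensor equivalence $\CC\simeq\CR$. It preserves
characters, so it takes $\IC_\xi$ to $V_\xi$. Tensoring with $\SVect$ completes the proof, subject
to Proposition~\ref{braided}.\qed

\begin{rem}
The functor constructed in~\cite{BFT} is exact and braided, and it takes $X$ to the factorizable
sheaf corresponding to $V$. So the uniqueness in Theorem~\ref{recognition} also recovers the
statement that this particular functor is an equivalence.
\end{rem}

\section{Nearby cycles over $\BC^n$}\label{nearby}

It remains to prove Proposition~\ref{braided}. The geometric input is that bounded parts of $\Gr$
contain finitely many orbits, which follows from Lemma~\ref{orbits}(a).

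\subsection{Cones}
A \emph{cone} is a nonempty convex open set $\Omega\subset\Conf_n$ stable under diagonal
translations and positive dilations. Let $\CF=A_1\boxtimes\ldots\boxtimes A_n$, and let $j$ be the
inclusion of the part of the family lying over $\Omega$. Put $\CF_\Omega=Rj_*j^*\CF$, and let
$\Psi_\Omega(A_1,\ldots,A_n)$ be its restriction to the fiber over $0$. For
$\Omega_n=\{\RP z_1<\ldots<\RP z_n\}$ we write $\Psi_n$. Thus $\Psi_2(A,B)=A\star B$.

An inclusion of cones $\Omega'\subset\Omega$ gives a \emph{restriction map}
$\Psi_\Omega\to\Psi_{\Omega'}$. Next, split $\{1,\ldots,n\}$ into blocks $I_1,\ldots,I_l$, and
embed $\BC^l\subset\BC^n$ as the corresponding diagonal. Let $\Omega'\subset\Conf_l$ be a cone.
Suppose that near $\Omega'$ the cone $\Omega$ coincides with a product of cones $\Omega^k$ in the
variables $I_k$. By factorization and the K\"unneth formula, $\CF_\Omega$ restricts over $\Omega'$
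to the external product $\CF'$ of the $\Psi_{\Omega^k}(A_{I_k})$. Adjunction gives a
\emph{collision map}
\[\Psi_\Omega(A_1,\ldots,A_n)\to
\Psi_{\Omega'}\big(\Psi_{\Omega^1}(A_{I_1}),\ldots,\Psi_{\Omega^l}(A_{I_l})\big).\]
By naturality of adjunction, collision maps commute with restriction maps, and a collision
performed in two stages does not depend on the order of the stages.

\begin{lem}\label{milnor}
Restriction maps and collision maps are isomorphisms.
\end{lem}

\begin{proof}
We use induction on $n$. Once the lemma is known for a given $n$, every $\Psi_\Omega$ in $n$
variables is isomorphic to an iterated fusion product. So we may assume that the inner terms
$\Psi_{\Omega^k}(A_{I_k})$ lie in $\CC$.

Let $Z\to\BC^n$ be the part of the punctured determinant bundle where the lattice has poles and
zeros of order at most a large constant at each $z_i$. Each fiber $Z_z$ is a finite union of orbits
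of $\BC^\times$ times a product of copies of $H(\bO)$. These orbits form a Whitney stratification.
Their tangent spaces are spanned, for all $z$ at once, by the vector fields on $Z$ coming from
$\BC\oplus\mathfrak{gl}_{N-1}[t]$. Over $\Conf_n$ the stratified family is locally trivial, and
$\CF$ is constructible with respect to it.

Fix $y\in Z_0$. Embed a neighborhood of $y$ in $\BC^d\times\BC^n$ over $\BC^n$, and let $r$ be the
squared distance to $y$ in $\BC^d$. For small $\epsilon$, the function $r$ has no critical value in
$(0,\epsilon]$ on any of the finitely many orbits in $Z_0$. Fix $0<\epsilon'<\epsilon$. At each
point of the compact set $Z_0\cap\{\epsilon'\leq r\leq\epsilon\}$, one of our vector fields has a
nonzero derivative on $r$. This is an open condition. So there is a ball $B\ni0$ in $\BC^n$ such
that $r$ has no critical value in $[\epsilon',\epsilon]$ on any orbit in any $Z_z$ with $z\in B$.

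Write $N_\rho(B')$ for the part of $\{r<\rho\}$ lying over $B'$. Apply Thom's first isotopy lemma
along the base and the stratified Morse lemma in a fiber~\cite[Part I]{GM}. We find that the
restriction
\begin{equation}\label{constant}
R\Gamma(N_\epsilon(B\cap\Omega),\CF)\to R\Gamma(N_\rho(B'),\CF)
\end{equation}
is an isomorphism for every $\rho\in[\epsilon',\epsilon]$ and every nonempty convex open
$B'\subset B\cap\Omega$.

Now fix $\rho\in(\epsilon',\epsilon)$. For $z\in B\cap\overline\Omega$ let
$K_z=Z_z\cap\{r\leq\rho\}$. Both restriction maps in
\begin{equation}\label{stalk}
(\Psi_\Omega)_y\longleftarrow R\Gamma(N_\epsilon(B),\CF_\Omega)\longrightarrow
R\Gamma(K_z,\CF_\Omega)
\end{equation}
are isomorphisms. Indeed, the middle term is the source of~\eqref{constant}. The left term is the
colimit of such terms as $\epsilon$ and $B$ shrink. The right term is the colimit of
$R\Gamma(N_{\rho'}(B''\cap\Omega),\CF)$ over $\rho'>\rho$ and small balls $B''\ni z$. In both
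colimits the transition maps are isomorphisms by~\eqref{constant}.

For a restriction or a collision map, take $z\in B\cap\Omega'$. Apply~\eqref{stalk} to $\Omega$ and
also to $\Omega'$, with the sheaf $\CF'$ over $\Conf_l$ in the case of a collision. The map on
stalks at $y$ becomes the identity of $R\Gamma(K_z,\CF_\Omega)$.
\end{proof}

\subsection{Proof of Proposition~\ref{braided}}
The cones $\Omega_n$ admit a collision map for every splitting into consecutive blocks. These maps
identify $\Psi_3(A,B,C)$ with both $(A\star B)\star C$ and $A\star(B\star C)$, which defines the
associativity constraint. They identify $\Psi_4$ with all five bracketings, compatibly, which proves
the pentagon axiom. Inserting $\IC_0$ at a point amounts to a closed embedding of Grassmannians
with one point fewer. This gives the unit constraints and their compatibility with collisions.

Cones cover $\Conf_n$, and a nonempty intersection of two cones is a cone. By Lemma~\ref{milnor},
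the $\Psi_\Omega$ form a local system of functors on $\Conf_n$, equivariant under permutations. The
map $c_{A,B}$ is its parallel transport along $e^{i\varphi}\Omega_2$, $0\leq\varphi\leq\pi$. The cones
\[\{\RP z_2<\RP z_3,\ \RP e^{-i\varphi}(z_k-z_1)>0\text{ for }k=2,3\}\]
collide along $z_2=z_3$ onto $e^{i\varphi}\Omega_2$. Collisions commute with restrictions, so
$c_{A,B\star C}$ is the transport of $\Psi_3$ along the braid in which the first strand crosses
the other two. The cones
\[\{(z_1,z_2)\in e^{i\varphi}\Omega_2,\ \RP z_k<\RP z_3\text{ for }k=1,2\}\]
show in the same way that $c_{A,B}\star1$ is the transport along the first elementary braid.
Similarly, $1\star c_{A,C}$ is the transport along the second. This proves one hexagon axiom, and the
other is symmetric.

Finally, loop rotation acts on the whole family over $\BC^2$, and its monodromy on $A\boxtimes B$
is $m_A\boxtimes m_B$. It rotates the fiber over $0$ and at the same time carries the cone through
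one full turn. Passing to nearby cycles gives $m_A\star m_B=m_{A\star B}\,c_{B,A}c_{A,B}$. Degrees
add under fusion, so this is the asserted formula for $\tau$.\qed

\end{document}
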